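\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfc}{\mathfrak{c}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

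\title[Residual masses are limits of multiplicities]{Residual Monge--Amp\`ere masses are limits of multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Demailly conjectured that the residual Monge--Amp\`ere mass of a plurisubharmonic function is the limit of the normalized multiplicities of its multiplier ideals. This is true for toric functions and false in general. We prove a corrected form of the conjecture, in every dimension and for the whole Cegrell class: any singularity can be replaced by an analytic one, below an arbitrarily deep level, with an arbitrarily small change of its residual mass and of its Lelong number. For this we determine exactly which masses can be concentrated at given points by lowering a K\"ahler potential on a compact set. The mean value inequality for plurisubharmonic functions turns out to be the only obstruction.
\end{abstract}

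\maketitle

\section{Introduction}

Let $n\ge2$, and let $\vp$ be a plurisubharmonic (psh) function near $0\in\CC^n$ which is locally bounded off the origin or, more generally, lies in the Cegrell class $\EE$ of \cite{C04}. The higher Lelong numbers of $\vp$ are the point masses
$$\ell_k(\vp,0)=(dd^c\vp)^k\wedge(dd^c\log|z|)^{n-k}(\{0\}),\qquad 1\le k\le n.$$
The first is the ordinary Lelong number and the last is the residual Monge--Amp\`ere mass. For an analytic singularity $\vp=c\log|\mfa|+O(1)$, the residual mass is $c^ne(\mfa)$, where $e(\mfa)$ is the Hilbert--Samuel multiplicity.

Does $\ell_n(\vp,0)$ have an algebraic meaning for general $\vp$? Demailly proposed an answer in terms of his approximants $D_q\vp$, whose singularities are $\frac1q\log|\JJ(q\vp)|$.

\begin{conjecture}[Demailly; see {\cite[Question 8]{DGZ}}, {\cite[Conjecture 1.1]{KR}}]\label{conj}
We have $\ell_n(D_q\vp,0)\to\ell_n(\vp,0)$ as $q\to\infty$.
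\end{conjecture}

This was confirmed for tame singularities by Boucksom, Favre and Jonsson \cite{BFJ}, for asymptotically analytic ones by Rashkovskii \cite{R13}, and for toric functions in $\EE$ by Kim and Rashkovskii \cite{KR}. Chi Li \cite{Li} disproved it in general. Recently Long Li and Xia \cite{LX} disproved even its best known consequence, the zero mass conjecture of Guedj and Rashkovskii. They found an isolated singularity with $\ell_1=0$ and $\ell_n=1$; all of its multiplier ideals are trivial.

Moreover, by a theorem of Rashkovskii (\cite{R13}, see \cite[Section 8]{R16}), when Conjecture~\ref{conj} fails for an isolated singularity $\vp$, no sequence of analytic singularities lying above $\vp$ recovers its mass. One might conclude that the missing mass is of a transcendental nature. Our first result shows that it is always a limit of multiplicities. We write $B_r$ for the ball of radius $r$ about $0$, and $B=B_1$.

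\begin{theorem}\label{approx}
Let $\vp$ be in the Cegrell class $\EE$ of a ball containing $\overline B$, with $\vp(0)=-\infty$. There are psh functions $\vp_j$ on $B$, locally bounded off $0$ and with analytic singularities $\vp_j=c_j\log|\mfa_j|+O(1)$ at $0$, such that:
\begin{enumerate}[\rm (a)]
\item $\max(\vp_j,-j)=\max(\vp,-j)$ on $B$, and $\vp_j\ge\vp$ outside $B_{1/j}$;
\item $(dd^c\vp_j)^n\to(dd^c\vp)^n$ weakly on $B$;
\item $\ell_n(\vp_j,0)=c_j^n\,e(\mfa_j)\to\ell_n(\vp,0)$, and $\ell_1(\vp_j,0)\to\ell_1(\vp,0)$.
\end{enumerate}
Each $\mfa_j$ is the product of a power of a multiplier ideal $\JJ(q\vp)$ and of curvilinear ideals.
\end{theorem}

Here an ideal is \emph{curvilinear} if it equals $(w_1,\dots,w_{n-1},w_n^e)$ in some local coordinates $w$. The strong form of convergence is essential. Under mere $L^1$ convergence one could create any residual mass, since $\max(\ep\log|z_1|,\dots,\ep\log|z_{n-1}|,\ep^{1-n}\log|z_n|)$ has mass $1$ and tends to $0$. Conditions (a) and (b) say that no mass is brought in from outside. To our knowledge, the theorem is new even for isolated singularities in $\CC^2$.

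\begin{corollary}\label{cor}
Let $\vp$ be as in Theorem~\ref{approx}.
\begin{enumerate}[\rm (a)]
\item If $n=2$, or if $\ell_1(\vp,0)=0$, then $\ell_k(\vp_j,0)\to\ell_k(\vp,0)$ for every $k$.
\item If $\vp$ is locally bounded off $0$, then
$$\ell_n(\vp,0)=\lim_{r\to0}\ \sup\, c^ne(\mfa).$$
The supremum is over the analytic singularities $c\log|\mfa|$ at $0$ of psh functions which are locally bounded off $0$ and equal to $\vp$ outside $B_r$.
\end{enumerate}
\end{corollary}

\begin{remark}
If $n\ge3$ and $\ell_1(\vp,0)>0$, we do not know whether the $\vp_j$ can be chosen so that the intermediate numbers $\ell_2,\dots,\ell_{n-1}$ converge as well.
\end{remark}

A smooth approximation of $\vp$ has the right amount of mass near the origin, but that mass is diffuse, and it has to be moved into one point without disturbing the function elsewhere. Our second result says exactly when this can be done.

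\begin{theorem}[Concentration of Monge--Amp\`ere mass]\label{conc}
Let $\phi$ be a smooth strictly psh function on a domain $D\subset\CC^n$, $n\ge2$. Let $p_1,\dots,p_l\in D$ be distinct points and $\tau_1,\dots,\tau_l>0$. The following are equivalent.
\begin{enumerate}[\rm (i)]
\item Every psh function $w\ge0$ on $D$ satisfies
$$\sum_i\tau_i\,w(p_i)\le\int_Dw\,(dd^c\phi)^n.$$
\item For every $\ep>0$ there is a psh function $v\le\phi$, equal to $\phi$ outside a compact subset of $D$ and locally bounded off the points $p_i$, with $\ell_n(v,p_i)\ge\tau_i-\ep$ for all $i$.
\item The function $v$ in {\rm (ii)} can be chosen with analytic singularities and with $\ell_1(v,p_i)\le\ep$ for all $i$.
\end{enumerate}
\end{theorem}

For one point this is the duality formula
$$\sup_v\,\ell_n(v,p)=\inf\Big\{\int_Dw\,(dd^c\phi)^n:\ w\ge0\text{ psh},\ w(p)=1\Big\}.$$
Thus a nonlinear extremal problem has the answer that linear balayage would predict.

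Theorem~\ref{conc} has two kinds of predecessors. Nivoche \cite{N} and Poletsky \cite{P03} approximate psh functions by Green functions with many poles. There the number and position of the poles are not prescribed, and the effect of letting poles collide depends delicately on how they collide \cite{MRST}. Witt Nystr\"om \cite{WN} places almost all the volume of a polarized manifold in one ellipsoid. In that setting there is no boundary condition, and no analogue of the obstruction (i).

The proof has three parts. By duality and Poletsky's theorem on analytic discs, (i) lets us distribute the mass along the boundaries of discs centred at the $p_i$. Along each disc we collect this mass in many poles that are very flat in the $z_1$ direction; such poles can be packed without loss under a linear density condition. Finally we join the poles on each disc into a single curvilinear pole at its centre. The polynomial map $g$ in this last step, a power map perturbed by linear terms, is modelled on the maps in \cite{LX}. The gluing of psh functions by maxima is in the style of Richberg.

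Section 2 collects background on psh functions. Section 3 constructs the discs and the model pole. Theorem~\ref{conc} is proved in Section 4, and Theorem~\ref{approx} and Corollary~\ref{cor} in Section 5.

\section{Preliminaries on plurisubharmonic functions}

We use $dd^c=\frac i\pi\partial\bar\partial$. Lebesgue measure is $dV$ and the unit disc is $\DD$. We write $dA(\zeta)$ both for area measure and for the form $\frac i2d\zeta\wedge d\bar\zeta$.

\subsection{Cegrell classes}
We follow \cite{C04}. The class $\EE_0$ consists of the bounded psh functions on $B$ with zero boundary values and finite Monge--Amp\`ere mass. The class $\FF$ consists of their decreasing limits with bounded masses. A negative psh function is in $\EE$ if on each relatively compact subset it agrees with a member of $\FF$. All three classes are stable under maximum with a negative psh function. Integration by parts \cite[Theorem 3.2]{C04} gives
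\begin{equation}\label{mono}
\int_B w\,(dd^cu)^n\le\int_B w\,(dd^cv)^n\qquad\text{for $u\le v$ in $\FF$ and $w\in\EE_0$.}
\end{equation}
The next fact is well known.

\begin{lemma}\label{conv}
Let $u_j\ge u$ be negative psh functions on $B$ with $u_j\to u$ in $L^1_{\rm loc}$. If $u\in\FF$, then $\int w(dd^cu_j)^n\to\int w(dd^cu)^n$ for all $w\in\EE_0$. If $u\in\EE$, then $(dd^cu_j)^n\to(dd^cu)^n$ weakly.
\end{lemma}

\begin{proof}
The functions $v_j=\max\big((\sup_{i\ge j}u_i)^*,\,j(|z|^2-1)\big)\in\EE_0$ decrease to $u$, and $u\le u_j\le v_j$. If $u\in\FF$, the convergence holds for $v_j$ by \cite[Proposition 5.1]{C04}, hence for $u_j$ by \eqref{mono}. Test functions are differences of members of $\EE_0$ \cite[Lemma 3.1]{C04}, so the measures converge weakly. If $u\in\EE$, apply this to $\max(u_j,\tilde u)$ and $\max(u,\tilde u)$, where $\tilde u\in\FF$ agrees with $u$ on a given smaller ball.
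\end{proof}

\subsection{Analytic singularities and Demailly approximation}\label{dem}
Let $\mfa$ be an $\mfm$-primary ideal, or the unit ideal, and let $|\mfa|$ be the norm of a system of generators. If $u=c\log|\mfa|+O(1)$ near $0$, then $\ell_1(u,0)=c\ord\mfa$ and $\ell_n(u,0)=c^ne(\mfa)$; see \cite{D93}, \cite[Lemma 2.1]{D09}. A curvilinear ideal has order $1$. Mixed masses are nonnegative, so
\begin{equation}\label{super}
\ell_n(u+v,0)\ge\ell_n(u,0)+\ell_n(v,0),\qquad e(\mfa\mfb)\ge e(\mfa)+e(\mfb).
\end{equation}

Let $\vp$ be psh on a ball. By \cite{D92}, its approximants $D_q\vp$ satisfy $\vp\le D_q\vp+C/q$ and converge to $\vp$ in $L^1_{\rm loc}$, with $\ell_1(D_q\vp,0)\to\ell_1(\vp,0)$. Locally $D_q\vp=\frac1q\log|\JJ(q\vp)|+O(1)$, and $D_q\vp$ is smooth off the zero set of $\JJ(q\vp)$. If $\vp\in\EE$, this zero set is discrete \cite[Proposition 3.3]{KR}.

\subsection{Levi forms at a point}
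Let $\varpi$ be a real $(1,1)$-form at a point $x$, and let $f$ be smooth with $dd^cf=\varpi$ at $x$. We write
$$dd^cu\succeq\varpi\quad\text{at }x$$
if $u-f+\ep|z|^2$ is psh near $x$ for every $\ep>0$. Such bounds can be added, and they are invariant under changes of coordinates. A function with $dd^cu\succeq0$ at every point of an open set is psh there.

Suppose that $u=\max_iu_i$ is a finite maximum with $e^{u_i}$ continuous, and that $u(x)>-\infty$. Call $u_i$ \emph{active} at $x$ if $u_i(x)=u(x)$. If $dd^cu_i\succeq\varpi$ at $x$ for every active $u_i$, then $dd^cu\succeq\varpi$ at $x$.

\section{Analytic discs: pencils and a model pole}

From now on $m=n-1$ and $z=(z_1,\tilde z)\in\CC\times\CC^m$.

\subsection{Pencils of discs}
Let $S=\{p_1,\dots,p_l\}$ be a finite subset of an open set $D_1\subset\CC^n$. A \emph{pencil} in $D_1$ with centre $p\in S$ is a triple $(\gamma,\xi,\beta)$ of the following kind.
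\begin{itemize}
\item $\gamma=(\gamma_1,\tilde\gamma):\CC\to\CC^n$ is a polynomial map with $\gamma(0)=p$ and $\gamma_1'(0)\ne0$.
\item $\xi$ is a continuous probability density on $\CC^m$ with compact support. For $a\in\supp\xi$, the map $\gamma^a(\zeta)=\gamma(\zeta)+(0,\zeta a)$ sends $\overline\DD$ into $D_1$.
\item $\beta\ge0$ is a smooth radial function with compact support in $\DD$. On $\supp\beta$, the function $\gamma_1$ has no critical point and omits the first coordinates of the points of $S$. In particular $0\notin\supp\beta$.
\end{itemize}
The \emph{mass} of the pencil is $\int\beta\,dA$. Its \emph{density} is the continuous function
\begin{equation}\label{density}
\nu(z)=\sum_{\gamma_1(\zeta)=z_1}\frac{\beta(\zeta)}{|\gamma_1'(\zeta)|^2\,|\zeta|^{2m}}\;\xi\Big(\frac{\tilde z-\tilde\gamma(\zeta)}{\zeta}\Big),
\end{equation}
the sum being over the roots in $\supp\beta$. It is the density of the image of the measure $\beta(\zeta)\xi(a)\,dA\,dV$ under $(\zeta,a)\mapsto\gamma^a(\zeta)$.

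We shall use Poletsky's theorem \cite{P91} (see also \cite{BS}). If $f$ is upper semicontinuous and bounded below on a domain $D'\subset\CC^n$, then
\begin{equation}\label{pol}
w(z)=\inf_\gamma\frac1{2\pi}\int_0^{2\pi}f(\gamma(e^{it}))\,dt
\end{equation}
is psh on $D'$. Here $\gamma$ runs over the holomorphic maps from a neighbourhood of $\overline\DD$ to $D'$ with $\gamma(0)=z$.

\begin{lemma}\label{pencils}
Let $D'\Subset D_1$ be bounded domains containing $S$, and let $\sigma$ be a positive continuous function on $K=\overline{D_1}$. Let $\tau_i>0$ satisfy
\begin{equation}\label{J}
\sum_i\tau_iw(p_i)\le\int_{D'}w\,\sigma\,dV\quad\text{for all bounded psh $w\ge0$ on $D'$.}
\end{equation}
Then for each $\delta\in(0,1)$ there is a finite system of pencils in $D_1$ whose densities add up to at most $(1+\delta)\sigma$, and in which the pencils centred at $p_i$ have total mass at least $(1-\delta)\tau_i$.
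\end{lemma}

\begin{proof}
The total densities of the systems satisfying the condition on masses form a convex set $\mathcal C\subset C(K)$. Suppose that $\mathcal C$ misses the open convex set of functions smaller than $(1+\delta)\sigma$. By the Hahn--Banach theorem there is a positive measure $\mu$ on $K$ with
\begin{equation}\label{sep}
\int\sigma\,d\mu=1,\qquad\int\nu\,d\mu\ge1+\delta\quad\text{for all }\nu\in\mathcal C.
\end{equation}

Let $\Xi(x)=\xi_1(x_1)\xi(\tilde x)$ be a product of continuous radial probability densities, supported in a ball about $0$ of radius less than the distance from $D'$ to $\partial D_1$. Put $f(z)=\int\Xi(x-z)\,d\mu(x)$. If the ball is small enough, then $\int_{D'}f\sigma\,dV\le1+\delta/2$. The function $w$ of \eqref{pol} satisfies $0\le w\le f$, so \eqref{J} gives $\sum\tau_iw(p_i)\le1+\delta/2$.

For each $i$, choose a disc $\gamma$ in $D'$, centred at $p_i$, that nearly attains $w(p_i)$. We may take it polynomial. Choose a smooth radial probability density $\beta$ on $\DD$, compactly supported close to the unit circle. Since $\Xi(e^{it}x)=\Xi(x)$, the number
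$$I_i=\iint\frac{\beta(\zeta)}{|\zeta|^{2n}}\;\Xi\Big(\frac{x-\gamma(\zeta)}\zeta\Big)\,dA(\zeta)\,d\mu(x)$$
is then close to $w(p_i)$. So we can arrange that $\sum\tau_iI_i<1+\delta$.

For $v\in\CC$, define $\nu_v$ by \eqref{density} with $\gamma_1(\zeta)+v\zeta$ in place of $\gamma_1$, summing only over simple roots. For fixed $x$, the substitution $v=(x_1-\gamma_1(\zeta))/\zeta$ has Jacobian $|\gamma_1'(\zeta)+v|^2|\zeta|^{-2}$. Hence
$$\iint\nu_v(x)\,\xi_1(v)\,dA(v)\,d\mu(x)\le I_i.$$
Therefore some $v\in\supp\xi_1$ with $\gamma_1'(0)+v\ne0$ has $\int\nu_v\,d\mu\le I_i$.

For the map $\gamma+(v\zeta,0)$, the last condition in the definition of a pencil fails only on finitely many circles. Cutting $\beta$ off near these circles, we obtain $\hat\beta\le\beta$ with integral at least $1-\delta$ such that $(\gamma+(v\zeta,0),\xi,\tau_i\hat\beta)$ is a pencil. These $l$ pencils give an element $\nu\in\mathcal C$ with $\int\nu\,d\mu\le\sum\tau_iI_i<1+\delta$. This contradicts \eqref{sep}.
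\end{proof}

\subsection{A model pole}
We now work on $\CC\times\CC^m$, with coordinates $(\zeta,y)$ and with $\omega_0=\frac12dd^c(|\zeta|^2+|y|^2)$. For a positive Hermitian form $Q$ on $\CC^m$, let $\Theta(Q)=\frac12dd^cQ(y)$. Fix the following data:
\begin{itemize}
\item a number $\delta\le\frac12$ with $1/\delta$ a positive integer, and the function
$$W(x)=\max(1+\delta-x,\,0);$$
\item an annulus $Z=\{|s|\le2R\}\subset\DD$, where $s=\log(|\zeta|/t)$ and $t,R>0$;
\item a smooth family $Q_\zeta$, $\zeta\in\overline\DD$, of positive Hermitian forms on $\CC^m$;
\item a smooth radial function $\beta\ge0$ with compact support in the punctured disc $\DD'=\{0<|\zeta|<te^{-2R}\}$.
\end{itemize}
Put $A_0=\int\beta\,dA$ and $U=\log|\cdot|*\beta$. Since $\beta$ is radial, $U\ge A_0\log|\zeta|$, with equality for $s\ge-2R$.

An \emph{$\eta$-discretization} of $\beta$ consists of a compact set $E\subset\DD'$ and a finite sum $U_*=\sum\alpha_i\log|\zeta-\zeta_i|$, with $\zeta_i\in E$ and positive rational $\alpha_i$, such that
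$$U_*\le U+\eta\ \text{ on }\overline\DD,\qquad U_*\ge U-\eta\ \text{ on }\overline\DD\setminus E.$$

\begin{proposition}\label{model}
There are $C,\rho_0>0$, depending only on $n$, $\delta$, $Z$ and on $C^2$ bounds for $Q_\zeta$ and $Q_\zeta^{-1}$, with the following property. Let $\rho\in(0,\rho_0)$ be rational, $c=\rho^2$, and $\ep>0$. If $\eta$ is small enough, then for every $\eta$-discretization of $\beta$ and every sufficiently large and divisible integer $N$ there is a function $\Psi\le0$ on $\CC\times\CC^m$ such that:
\begin{enumerate}[\rm (a)]
\item $\Psi$ is finite and continuous off the origin, and vanishes outside
$$V=\{|\zeta|\le te^{2R},\ Q_\zeta(y)\le c\};$$
\item $\Psi=\frac1N\log|\mfc|+O(1)$ near the origin, where $\mfc$ is a curvilinear ideal with $N^{-n}e(\mfc)\ge(1-\delta)^{2m}c^mA_0$;
\item at every point of $V$ other than the origin,
$$dd^c\Psi\succeq-W\big(Q_\zeta(y)/c\big)\,\beta\,dA(\zeta)-\mathbf 1_{E\cup Z}(\zeta)\big(\Theta(Q_\zeta)+C\rho\,\omega_0\big)-\ep\,\omega_0 .$$
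\end{enumerate}
\end{proposition}

The point of (c) is that the transversal loss $\Theta(Q_\zeta)$ occurs only over $E\cup Z$. Near $\zeta_i$, the function $\Psi$ resembles the flat pole $\max(\alpha_i\log|\zeta-\zeta_i|,c\log|y|)$. At a much finer scale, these poles are joined to each other and to the origin along a curve.

\begin{proof}
The constants $C,C_0,C_1,C_2$ depend only on the data allowed in the statement. We take $\eta$ small and then $N$ large whenever needed. Terms $O(1/N)$ may depend on everything chosen before $N$. We abbreviate $Q_\zeta(y)$ to $Q$, and write $\|\cdot\|$ for the maximum norm.

\medskip\noindent\emph{Step 1: transversal profiles.}
Fix a smooth convex increasing function $\chi$ on $\RR$ such that $\chi(x)=\frac12e^{2x}$ for $x\ge0$, $\chi(x)<\frac12e^{2x}$ for $x<0$, and $\chi'(x)=1-\delta$ for $x\le-1$. Put $M_0=\frac12\log(Q/c)$ and
$$f_\theta=\theta c\,\chi\big(M_0-\tfrac12\log\theta\big)-\tfrac12Q,\qquad\theta\in\{\delta,2\delta,\dots,1\}.$$
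Then $f_\theta\le0$ is smooth for $y\neq0$, and it vanishes exactly where $Q\ge\theta c$. In particular its second derivatives vanish on its zero set.

We modify $f_\theta$ near $y=0$. Let $b>0$ be a small constant to be fixed below. Set $Y=y/(b\rho)$, so that $|M_0-\log(b\|Y\|)|\le C_0$. Let $d=(1-\delta)^2cN$, a large integer, and
$$g(Y)=(Y_1^d-Y_2,\ \dots,\ Y_{m-1}^d-Y_m,\ Y_m^d),\qquad G=\frac1N\log\|g\|.$$
The map $g$ vanishes only at $Y=0$, and
\begin{equation}\label{g}
\|g\|\le2\max(1,\|Y\|)^d,\qquad \|g\|\ge\tfrac12\|Y\|^d\ge1\quad\text{if }\|Y\|\ge2.
\end{equation}
Consider the psh function $M_1=\frac{1-\delta}d\log\|g\|+\log b+C_0+2$, and define $R_1$ by $\delta\log R_1=2C_0+3$. By \eqref{g}, we have $M_1>M_0$ for $2\le\|Y\|\le3$, and $M_1<M_0$ for $\|Y\|\ge R_1$. So we may put $M=M_1$ for $\|Y\|\le3$ and $M=\max(M_0,M_1)$ for $\|Y\|\ge2$. Again by \eqref{g},
$$M\le\frac{1-\delta}d\log\min(1,\|g\|)+\log b+C_1\qquad\text{for }\|Y\|\le2R_1,$$
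with $C_1$ independent of $b$.

Let $F_\theta$ be defined like $f_\theta$, with $M$ in place of $M_0$, and let $F_0=0$. By the last inequality we can fix $b$, depending only on $\delta$, $\chi$ and $C_0$, so that on $\{\|Y\|\le2R_1\}$ we have $Q<\delta c$, the argument of $\chi$ is less than $-1$, and
\begin{equation}\label{F1}
F_\theta\le\theta\big(\min(G,0)-c\big).
\end{equation}
For $\|Y\|\ge R_1$ we have $F_\theta=f_\theta$. Thus $F_\theta\le0$ everywhere, and $F_\theta=0$ where $Q\ge\theta c$.

The function $M_0+C|\zeta|^2$ is psh, because the Hermitian metric $e^{2C|\zeta|^2}Q_\zeta$ has negative curvature for large $C$. Hence $M+C|\zeta|^2$ is psh too. Also $\frac12dd^cQ=\Theta(Q_\zeta)+O(\rho)$ on $\{Q\le c\}$. Since $0\le\chi'\le1$ on $(-\infty,0]$, we get
\begin{equation}\label{F2}
dd^cF_\theta\succeq-\Theta(Q_\zeta)-C\rho\,\omega_0\qquad\text{on }\{Q\le c\}.
\end{equation}

\medskip\noindent\emph{Step 2: joining the poles.}
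In this step $\zeta\in\overline\DD$ and $Q\le2c$. Choose a rational number $A$ with $\lambda:=A-A_0\in[\rho,2\rho]$. Fix a smooth convex function $\vartheta$ with $\vartheta(s)=\max(s,0)$ for $|s|\ge R$ and $\vartheta(-R/2)>0$. Put
$$u=U_*-U-2\eta-\lambda\vartheta(s),\qquad H=A\log|\zeta|-\lambda\log t-U_*.$$
For divisible $N$ we have $e^{NH}=|h|$, where $h$ is the rational function
$$h(\zeta)=t^{-N\lambda}\,\zeta^{NA}\prod_i(\zeta-\zeta_i)^{-N\alpha_i}.$$
By the definition of a discretization,
\begin{equation}\label{u1}
u\le-\eta-\lambda\vartheta(s),\qquad u\ge-3\eta-\lambda\vartheta(s)\quad\text{off }E.
\end{equation}
Moreover $u+H=A_0\log|\zeta|-U+\lambda(s-\vartheta(s))-2\eta$. Hence
\begin{equation}\label{u2}
u+H\le\lambda\min(s,0)-2\eta,\qquad u+H=-2\eta\quad\text{for }s\ge R.
\end{equation}

By \eqref{g} there is $C_2$ such that $G<\Delta:=C_2c$. Let $\cA=\{\zeta:u(\zeta)>-2\Delta\}$. On $\overline\cA$, \eqref{u1} gives $\vartheta(s)\le2C_2\rho$. So $s<-R/2$ there if $\rho_0$ is small. Then \eqref{u2} gives
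$$H\le-\rho R/2+2C_2\rho^2<0\qquad\text{on }\overline\cA,$$
again for small $\rho_0$. Therefore $h\to0$ uniformly near $\overline\cA$ as $N\to\infty$.

Let $\chi_1(Y)$ be a cut-off function supported in $\{\|Y\|<\frac12\}$ and equal to $1$ near $\{\|Y\|\le\frac14\}$. Over $\cA$, put
$$J=\chi_1(Y)\,\log|(Y_1-h,\,g)|.$$
This function is psh near $\{\|Y\|\le\frac14\}$. On $\{\frac14\le\|Y\|\le\frac12\}$, the map $(Y_1-h,g)$ converges in $C^2$ to $(Y_1,-Y_2,\dots,-Y_m,0)$, which has no zeros there. So $dd^cJ$ is bounded below uniformly in $N$.

Suppose that $|Y_1-h|$ and $\|g\|$ are both at most $\frac1{16}$ at a point over $\cA$. Then successively $|Y_1|,\dots,|Y_m|\le\frac18$. It follows that, for a constant $C_3$ independent of $N$,
\begin{equation}\label{Jb}
\big|\,J-\log\min\big(1,\max(|Y_1-h|,\|g\|)\big)\big|\le C_3.
\end{equation}

Define
$$T_1=u+\frac1N\log|Y_1-h|,\qquad T_2=G-\Delta,\qquad T_3=u+\frac{J-C_3}N,$$
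the last only over $\cA$. The singularities of $T_1$ at the $\zeta_i$ cancel:
\begin{equation}\label{T1}
T_1=\frac1N\log\Big|Y_1\prod_i(\zeta-\zeta_i)^{N\alpha_i}-t^{-N\lambda}\zeta^{NA}\Big|-U-2\eta-\lambda\vartheta(s).
\end{equation}
By \eqref{Jb} we have $T_3\le\max(T_1,u+G)$. So $T_3\le\max(T_1,T_2)$ at the points over $\cA$ with $u<-\Delta$. We may therefore define
$$L=\max(T_1,T_2,T_3)\ \text{ over }\cA,\qquad L=\max(T_1,T_2)\ \text{ over }\{u<-\Delta\}.$$
Then $e^L$ is continuous. It vanishes only at the origin, since $T_1=T_2=-\infty$ forces $Y=0$ and then $\zeta=0$. We record four properties of $L$.

First, $L<0$. Indeed $T_1\le\max(u,u+H)+O(1/N)$, $T_2<0$ and $T_3\le u$, so this follows from \eqref{u1} and \eqref{u2}.

Second, $dd^cU=\beta\,dA$, and $dd^c\vartheta(s)$ is supported in $Z$. By \eqref{T1} and the lower bound for $dd^cJ$, off the origin we have
\begin{equation}\label{L1}
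dd^cL\succeq-\beta\,dA(\zeta)-\big(C\rho\,\mathbf 1_Z+\ep/2\big)\,\omega_0.
\end{equation}

Third,
\begin{equation}\label{L2}
L\ge\min(G,0)-4\eta\ \text{ if }s\le-R,\ \zeta\notin E;\qquad L\ge-4\eta\ \text{ if }s\ge R.
\end{equation}
In the first case $u\ge-3\eta$, so $\zeta\in\cA$, and we apply \eqref{Jb} to $T_3$. In the second case $H=-2\eta-u\ge\lambda R-\eta>0$. Hence $|h|\to\infty$, and $T_1=u+H+O(1/N)=-2\eta+O(1/N)$.

Fourth, $0\in\cA$, and near the origin $L=\frac1N\log|\mfc|+O(1)$ with $\mfc=(Y_1-h,g_1,\dots,g_m)$. The functions $\zeta,\,Y_1-h,\,g_1,\dots,g_{m-1}$ are local coordinates. Modulo the last $m$ of them, $g_m$ equals $h^{d^m}$. So $\mfc$ is curvilinear, and
\begin{equation}\label{mult}
N^{-n}e(\mfc)=N^{-n}\cdot NAd^m=(1-\delta)^{2m}c^mA.
\end{equation}

\medskip\noindent\emph{Step 3: the function $\Psi$.}
On $\{Q\le2c\}$, put
$$\Psi_0=\max_{\theta\in\{0,\delta,\dots,1\}}\big((1-\theta)L+F_\theta\big),$$
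where the term with $\theta=1$ is $F_1$. Then $L\le\Psi_0\le0$. Since $\Psi_0=0$ where $Q\ge c$, we extend it by zero in $y$.

By \eqref{L2}, $\Psi_0\ge-4\eta$ for $s\ge R$. Take a cut-off function $\chi_2(s)$ equal to $1$ for $s\le3R/2$ and to $0$ for $s\ge2R$. Define
$$\Psi=\Psi_0\ \text{ for }s\le\tfrac32R,\qquad\Psi=\max(\Psi_0,-5\eta\chi_2(s))\ \text{ for }s\ge R,$$
and extend by zero beyond $s=2R$. This gives (a). Near the origin $F_\theta\le\theta G\le\theta(L+\Delta)$ by \eqref{F1}. So $\Psi=L+O(1)$ there, and (b) follows from \eqref{mult}.

It remains to prove (c). The function $-5\eta\chi_2$ has Levi form at least $-\ep\omega_0$ for small $\eta$. So consider an index $\theta$ which is active for $\Psi_0$ at a point of $V$ other than the origin.

Let $\theta'$ be the largest index with $\theta'c\le Q$. Since $F_{\theta'}=0$ at this point and $L<0$, no index smaller than $\theta'$ is active. Hence
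$$1-\theta\le1-\theta'\le W(Q/c).$$
If $\zeta\in E\cup Z$, or if $\theta=0$, the required bound now follows from \eqref{F2} and \eqref{L1}.

Otherwise $s<-2R$, $\zeta\notin E$ and $\theta>0$. Comparing the active term with the term $L$ and using \eqref{L2}, we get
$$F_\theta\ge\theta L\ge\theta\big(\min(G,0)-4\eta\big).$$
If $4\eta<c$, then \eqref{F1} forces $\|Y\|>2R_1$. So $G\ge0$, the function $F_\theta$ equals $f_\theta$ near our point, and $f_\theta\ge-4\eta$ at that point. Now $f_\theta$ does not depend on $\eta$ or $N$. It is smooth near the compact set $V\cap\{\|Y\|\ge R_1\}$, and its second derivatives vanish on its zero set. By compactness, $dd^cf_\theta\ge-\frac\ep2\omega_0$ at our point once $\eta$ is small. Together with \eqref{L1}, this proves (c).
\end{proof}

\section{Proof of Theorem~\ref{conc}}

For use in Section 5, we allow $\phi$ to be singular at the given points.

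\begin{proposition}\label{transport}
Let $D'\Subset D$ be domains in $\CC^n$ containing $S=\{p_1,\dots,p_l\}$. Let $\phi$ be strictly psh on $D$ and smooth off $S$, with $e^\phi$ continuous. Let $\sigma$ be a positive continuous function on $D$ with $\sigma\,dV\le(dd^c\phi)^n$ off $S$, and suppose that \eqref{J} holds.

Then for every $\ep_0>0$ there is a function $\psi\le0$, with compact support in $D$ and finite and continuous off $S$, such that $\phi+\psi$ is psh and $\psi=c_0\log|\mfb_i|+O(1)$ near $p_i$. Here $c_0>0$ is rational, $\mfb_i$ is a product of curvilinear ideals, and
$$c_0^n\,e(\mfb_i)\ge(1-\ep_0)\tau_i,\qquad c_0\ord\mfb_i\le\ep_0.$$
\end{proposition}

\begin{proof}
Put $\omega=dd^c\phi$. For $z\notin S$, let $Q^z$ be the Hermitian form on $\CC^m$ such that $\Theta(Q^z)$ is the restriction of $\omega(z)$ to the hyperplane $dz_1=0$. A positive Hermitian matrix dominates the Schur complement of its lower right block, placed in the upper left corner. In our normalization, this says that
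\begin{equation}\label{schur}
\frac{\pi^m\,\sigma}{n!\,\det Q^z}\;dA(z_1)\le\frac{\pi^m}{n!\,\det Q^z}\,\frac{\omega^n}{dV}\;dA(z_1)\le\omega.
\end{equation}

Fix a small $\delta$ with $1/\delta$ an integer, and a domain $D_1$ with $D'\Subset D_1\Subset D$. Take a system of pencils in $D_1$ given by Lemma~\ref{pencils}. The remaining parameters are chosen in this order: $\kappa$ small, $\Lambda$ large, $\rho$ small and rational, $\ep$ small, then $\eta$ and the discretizations, and finally $N$ large.

\medskip\noindent\emph{Step 1: the discs.}
For each pencil $(\gamma,\xi,\beta)$, choose a closed annulus $Z^*\subset\DD$ centred at $0$, which surrounds $\supp\beta$ and contains no critical point of $\gamma_1$. Choose also a compact neighbourhood $X$ of $\supp\beta$ in the hole of $Z^*$, on which $\gamma_1$ still has no critical point and omits the first coordinates of the points of $S$.

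We use the finitely many discs $\gamma^a$ with $a\in\kappa\rho\,\ZZ^{2m}$ and $\xi(a)>0$. Below, the index $a$ stands for such a disc together with its pencil. We attach the following data to it.
\begin{itemize}
\item The weight is $\beta_a=\kappa^{2m}\xi(a)\beta$.
\item The forms $Q_{a,\zeta}$ equal $Q^{\gamma^a(\zeta)}$ for $\zeta\in X$ and $\Lambda^{-2}|y|^2$ for $\zeta\in Z^*$. Elsewhere we interpolate by a fixed cut-off function of $\zeta$. The resulting $C^2$ bounds do not depend on $a$ or $\rho$.
\item Fix an integer $k_0>2\Lambda/(\kappa\min_{Z^*}|\zeta|)$. Fix $k_0^{2m}$ pairwise disjoint closed concentric annuli in $Z^*$, indexed by $\ZZ^{2m}/k_0\ZZ^{2m}$. Let $Z_a$ be the annulus indexed by $a/(\kappa\rho)$.
\end{itemize}
The constants $C$ and $\rho_0$ of Proposition~\ref{model} can then be taken independent of $a$ and $\rho$.

\medskip\noindent\emph{Step 2: the discretizations.}
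Fix $\rho$ and $\eta$. We claim that the $\beta_a$ have $\eta$-discretizations with sets $E_a\subset X$ of arbitrarily small area, such that each $z_1\in\CC$ equals $\gamma_1(\zeta)$ for at most one pair $(a,\zeta)$ with $\zeta\in E_a$.

Cover $\supp\beta_a$ by the squares of a grid of small side $\varsigma$. In each square take one point $\zeta_i$, and a positive rational number $\alpha_i$ within $\varsigma^3$ of the integral of $\beta_a$ over the square. Choose the points one at a time, for all the discs, so that the values $\gamma_1(\zeta_i)$ are at mutual distance at least $\varsigma^5$. This is possible, because each of the $O(\varsigma^{-2})$ earlier choices excludes an area $O(\varsigma^{10})$ of a square of area $\varsigma^2$. Let $E_a$ be the union of the closed discs of radius $\varsigma^{10}$ about the points chosen for $a$.

Now estimate $U_*-U$ at a point $\zeta\in\overline\DD$. The boundedly many squares within distance $2\varsigma$ of $\zeta$ contribute at most $O(\varsigma^2|\log\varsigma|)$. If $\zeta\notin E_a$, they also contribute at least $-O(\varsigma^2|\log\varsigma|)$. The other squares contribute $O(\varsigma|\log\varsigma|)$ in absolute value. The claim follows for small $\varsigma$.

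\medskip\noindent\emph{Step 3: the Levi form.}
Let $\Psi_a$ and $V_a$ be given by Proposition~\ref{model}, with the same $N$ for all discs. Push $\Psi_a$ forward under the map $(\zeta,y)\mapsto\gamma^a(\zeta)+(0,y)$:
$$\psi_a(z)=\sum_{\gamma_1(\zeta)=z_1}\Psi_a\big(\zeta,\ \tilde z-\tilde\gamma(\zeta)-\zeta a\big),$$
with roots counted with multiplicity. The function $\psi_a\le0$ is finite and continuous except at the centre of the disc. For small $\rho$ it is supported in $D_1$.

Let $\Sigma$ be the finite union of the hyperplanes $\{z_1=x\}$, where $x$ is a critical value of some $\gamma_1$ or the first coordinate of a point of $S$. Fix $z\in\overline{D_1}\setminus\Sigma$. Near $z$, every root $\zeta$ is a holomorphic function of $z_1$, and $(\zeta,y)$ are local coordinates. We add up the bounds of Proposition~\ref{model}(c) over all discs and all roots with $(\zeta,y)\in V_a$. The number of roots is bounded by the degrees of the $\gamma_1$. Four kinds of losses occur.

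(1) \emph{The terms containing $W$.} Fix a pencil and a root $\zeta\in\supp\beta$, and put $a_0=(\tilde z-\tilde\gamma(\zeta))/\zeta$. The coefficient of $dA(\zeta)$ is
$$\beta(\zeta)\,\kappa^{2m}\sum_a\xi(a)\,W\Big(Q^{\gamma^a(\zeta)}\Big(\zeta\,\frac{a_0-a}\rho\Big)\Big).$$
Only those $a$ with $a-a_0=O(\rho)$ contribute, and for these $\gamma^a(\zeta)-z=O(\rho)$. As $\rho\to0$, we may therefore replace $\xi(a)$ by $\xi(a_0)$ and $Q^{\gamma^a(\zeta)}$ by $Q^z$, with an error $o(1)$ that is uniform in $z$. What remains is $\beta(\zeta)\xi(a_0)$ times a Riemann sum of mesh $\kappa$ for
$$\int_{\CC^m}W\big(Q^z(\zeta x)\big)\,dV(x)=\frac{\pi^m\,|\zeta|^{-2m}}{m!\,\det Q^z}\int_0^\infty W(x)\,d(x^m)=\frac{(1+\delta)^n\,\pi^m}{n!\,|\zeta|^{2m}\det Q^z}.$$
The error in this Riemann sum is $O(\kappa)$, with a constant independent of $\Lambda$ and $\rho$.

Now sum over the roots and the pencils, using $dA(\zeta)=|\gamma_1'(\zeta)|^{-2}dA(z_1)$ and \eqref{density}. The total density is at most $(1+\delta)\sigma$. By \eqref{schur}, for small $\kappa$ and $\rho$ the total loss is at most
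$$\big((1+\delta)^{n+1}+\delta\big)\,\omega.$$
We also note that this loss is a uniformly bounded multiple of $dA(z_1)$.

(2) \emph{The terms over the annuli $Z_a$.} Fix a pencil and a root $\zeta\in Z^*$. Suppose that two values of $a$ satisfy $\zeta\in Z_a$ and $(\zeta,y)\in V_a$. They are congruent modulo $k_0\kappa\rho\,\ZZ^{2m}$, and they differ by at most $2\Lambda\rho/|\zeta|<k_0\kappa\rho$. So they are equal. Each root thus loses at most $(\Lambda^{-2}+C\rho)\omega_0$.

Over $Z^*$, the form $\omega_0$ is bounded by a multiple of $\omega$ that does not depend on $\Lambda$ or $\rho$. Taking $\Lambda$ large and then $\rho$ small, we make the total loss at most $\delta\omega$.

(3) \emph{The terms over the sets $E_a$.} By Step 2 there is at most one such term, namely $\Theta(Q^{\gamma^a(\zeta)})+C\rho\,\omega_0$. On the hyperplane $dz_1=0$ we have $d\zeta=0$ and $dy=d\tilde z$. Since $\gamma^a(\zeta)-z=O(\rho)$, the restriction of this term to that hyperplane is at most $(1+\delta)\omega$ for small $\rho$.

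When this term is present, we estimate it together with (1). By the Cauchy--Schwarz inequality and the last sentence of (1), their sum is at most
$$(1+2\delta)\,\omega+C'dA(\zeta).$$
Here $\zeta\in E_a$ is the root in question, and $C'$ does not depend on $\ep$, $\eta$, $\varsigma$ or $N$.

(4) \emph{The terms $\ep\omega_0$.} Since $dy=d\tilde z-(\tilde\gamma'(\zeta)+a)\,d\zeta$, we have $\omega_0\le C''(\omega+dA(\zeta))$ on $V_a$. The number of discs was fixed before $\ep$. So for small $\ep$ these terms add up to at most
$$\delta\omega+C''\ep\sum_a\sum_{|\zeta|\le1}dA(\zeta),$$
where the inner sum is over the roots of $\gamma_1(\zeta)=z_1$.

To absorb the remaining multiples of $dA(\zeta)$, choose continuous functions $e_a\ge0$, supported in $2\DD$, with $e_a\ge C''\ep$ on $\overline\DD$ and $e_a\ge C'+C''\ep$ on $E_a$. Define the continuous psh function
$$\psi_*(z)=\sum_a\int\log|z_1-\gamma_1(\zeta)|\;e_a(\zeta)\,dA(\zeta).$$
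Off $\Sigma$ we have $dd^c\psi_*=\sum_a\sum_{\gamma_1(\zeta)=z_1}e_a(\zeta)\,dA(\zeta)$. Altogether, for an integer $C_n\ge1$ depending only on $n$,
\begin{equation}\label{total}
dd^c\Big(\psi_*+\sum_a\psi_a\Big)\succeq-(1+C_n\delta)\,\omega\qquad\text{on }D\setminus\Sigma.
\end{equation}

The norms $\|e_a\|_{L^2}$ can be made as small as we wish, by taking $\ep$ and the areas of the $E_a$ small. Factoring the polynomial $z_1-\gamma_1$, we see that $\log|z_1-\gamma_1|$ is bounded in $L^2(2\DD)$ for $z_1$ in a bounded set. Hence $\psi_*$ can be made uniformly small on any given bounded set.

\medskip\noindent\emph{Step 4: conclusion.}
Fix a cut-off function $\chi_3$ with compact support in $D$, equal to $1$ near $\overline{D_1}$. Fix $\ep_1>0$ with $4\ep_1dd^c\chi_3\le\omega$, and arrange that $|\psi_*|\le\ep_1$ near $\supp\chi_3$. Put
$$\hat\psi=\begin{cases}\psi_*+\sum_a\psi_a-2\ep_1&\text{on }\overline{D_1},\\ \max(\psi_*-2\ep_1,\,-4\ep_1\chi_3)&\text{on }\supp\chi_3\setminus\overline{D_1},\\0&\text{elsewhere.}\end{cases}$$
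Near $\partial D_1$ the maximum equals its first entry, and near the boundary of $\supp\chi_3$ it equals its second. So $\hat\psi\le0$ satisfies the bound \eqref{total} as well.

Let $\psi=\hat\psi/(1+C_n\delta)$. Then $\phi+\psi$ is psh off the hypersurface $\Sigma$, and $e^{\phi+\psi}$ is continuous. Therefore $\phi+\psi$ is psh on $D$.

The map $(\zeta,y)\mapsto\gamma^a(\zeta)+(0,y)$ is biholomorphic near the origin, since $\gamma_1'(0)\ne0$. Hence $\psi=c_0\log|\mfb_i|+O(1)$ near $p_i$. Here $c_0=1/((1+C_n\delta)N)$, and $\mfb_i$ is the product of the curvilinear ideals of the discs centred at $p_i$. By \eqref{super} and Proposition~\ref{model}(b),
$$c_0^n\,e(\mfb_i)\ge\frac{(1-\delta)^{2m}}{(1+C_n\delta)^n}\sum_a(\kappa\rho)^{2m}\xi(a)\int\beta\,dA,$$
the sum being over these discs. As $\rho\to0$, the sum tends to the total mass of the pencils centred at $p_i$, which is at least $(1-\delta)\tau_i$. This gives the first required inequality if $\delta$ was chosen small.

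Finally, $\ord\mfb_i$ is the number of discs centred at $p_i$, and this number does not depend on $N$. The second inequality therefore holds for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conc}]
Clearly (iii) implies (ii). Let $v$ be as in (ii), and let $K\subset D$ be a compact set whose interior contains the support of $\phi-v$. If $w$ is smooth and psh near $K$, then
$$\int_Kw\,\big((dd^c\phi)^n-(dd^cv)^n\big)=\int_K(\phi-v)\,dd^cw\wedge\sum_{k=0}^{n-1}(dd^cv)^k\wedge(dd^c\phi)^{n-1-k}\ge0.$$
By regularization, $\int_Kw(dd^cv)^n\le\int_Kw(dd^c\phi)^n$ for every psh $w\ge0$ on $D$. Hence $\sum(\tau_i-\ep)w(p_i)\le\int_Dw(dd^c\phi)^n$, and (i) follows.

Now assume (i), and write $(dd^c\phi)^n=\sigma\,dV$. We claim that for each $\ep_0\in(0,1)$, condition \eqref{J} holds on some domain $D'\Subset D$ with $(1-\ep_0)\tau_i$ in place of $\tau_i$. Otherwise there are domains $D_j$ exhausting $D$ and psh functions $w_j\ge0$ on $D_j$ with
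$$\sum_i\tau_iw_j(p_i)=1,\qquad\int_{D_j}w_j\,\sigma\,dV\le1-\ep_0.$$
These functions are bounded in $L^1_{\rm loc}$, so a subsequence converges in $L^1_{\rm loc}$ to a psh function $w\ge0$ on $D$. Along this subsequence $w(p_i)\ge\limsup w_j(p_i)$, and Fatou's lemma gives $\int_Dw\sigma\,dV\le1-\ep_0$. This contradicts (i).

Proposition~\ref{transport}, with $\ep_0$ small, now provides $v=\phi+\psi$ as required in (iii).
\end{proof}

\section{Applications to analytic approximation}

\subsection{A mean value inequality}
When a singularity is approximated from above, part of its residual mass may spread out. The next lemma shows that it spreads in a way compatible with \eqref{J}.

\begin{lemma}\label{jensen}
Let $\vp\in\EE(B)$, and let $u_q\ge\vp$ be negative psh functions converging to $\vp$ in $L^1_{\rm loc}$. For $0<r<\frac13$ there are positive numbers $\ep_q\to0$ such that
$$\ell_n(\vp,0)\,w(0)\le\int_{B_{2r}}w\,(dd^cu_q)^n+\ep_q\sup_{B_{2r}}w$$
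for all bounded psh functions $w\ge0$ on $B_{2r}$.
\end{lemma}

\begin{proof}
Choose $\tilde\vp\in\FF$ equal to $\vp$ on $B_{3r}$. Replacing $\vp$ and $u_q$ by their maxima with $\tilde\vp$ changes nothing on $B_{3r}$. So we may assume that $\vp$ and $u_q$ lie in $\FF$. We may also assume that $0\le w\le1$.

Let $A=2/\log2$ and $w_0=A\max(\log|z|,\log r)$. Put
$$w_1=\max(w+A\log r,\ A\log|z|)\ \text{ on }B_{2r},\qquad w_1=A\log|z|\ \text{ on }B\setminus B_{2r}.$$
Then $w_0,w_1\in\EE_0$ and $0\le w_1-w_0\le w\,\mathbf 1_{B_{2r}}$, and $w_1-w_0$ takes the value $w(0)$ at $0$. By \eqref{mono} applied to $w_1$,
$$\int_{B_{2r}}w\,(dd^cu_q)^n\ge\int_B(w_1-w_0)(dd^cu_q)^n\ge\int_B(w_1-w_0)(dd^c\vp)^n-\ep_q,$$
where $\ep_q=\frac1q+\int_Bw_0\,\big((dd^cu_q)^n-(dd^c\vp)^n\big)$. This number does not depend on $w$, and it tends to $0$ by Lemma~\ref{conv}. The last integral in the display is at least $\ell_n(\vp,0)\,w(0)$.
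\end{proof}

\subsection{Proof of Theorem~\ref{approx}}
Subtracting a constant and shifting the index $j$, we may assume that $\vp\le-2$ and $j\ge2$. Put $\tau=\ell_n(\vp,0)$.

Let $u_q$ be a regularized maximum, with error at most $1/q$, of the two functions $D_q\vp+C/q$ and $N_q(\log|z|-1)$ on $B$. By Section~\ref{dem}, the ideal $\JJ(q\vp)_0$ contains a power of $\mfm$. So we can take $N_q\ge q$ so large that $u_q=D_q\vp+C/q$ near $0$. Then $u_q$ is smooth off $0$, $u_q\ge\vp$, and $u_q\to\vp$ in $L^1_{\rm loc}$. By Hartogs' lemma, $u_q\le-1$ on $B$ for large $q$. Write
$$(dd^cu_q)^n=\tau_q\delta_0+\sigma_q\,dV,\qquad\phi=u_q+|z|^2\le0.$$
Off the origin, $(dd^c\phi)^n\ge(\sigma_q+\sigma_0)\,dV$, where $\sigma_0>0$ is a constant depending only on $n$.

Fix $j$, and choose $r<1/(5j)$ such that $\vp\le-j^2$ on $B_{5r}$. There is $C_r$ such that $\sup_{B_{2r}}w\le C_r\int_{B_{3r}}w\,dV$ for all psh $w\ge0$ on $B_{3r}$. Take $q\ge j$ so large that $2C_r\ep_q\le\sigma_0$, with $\ep_q$ as in Lemma~\ref{jensen}. Take a continuous function $0\le\chi_0\le1$, vanishing near $0$, with $\int_{B_{2r}}(1-\chi_0)\sigma_q\,dV\le\ep_q$. Put $\sigma=\chi_0\sigma_q+\sigma_0$. Lemma~\ref{jensen} gives
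$$(\tau-\tau_q)\,w(0)\le\int_{B_{2r}}w\,\chi_0\sigma_q\,dV+2\ep_q\sup_{B_{2r}}w\le\int_{B_{3r}}w\,\sigma\,dV$$
for all bounded psh $w\ge0$ on $B_{3r}$.

If $\tau_q\ge\tau$, put $\psi=0$. Otherwise let $\psi$ be given by Proposition~\ref{transport}, with $D=B_{4r}$, $D'=B_{3r}$, $S=\{0\}$, mass $\tau-\tau_q$ and $\ep_0=1/j$. The function $v=\phi+\psi\le0$ is psh on $B$ and continuous off $0$, and $v\ge\vp$ outside $B_{4r}$. Near $0$,
$$v=\tfrac1q\log|\JJ(q\vp)|+c_0\log|\mfb|+O(1),$$
where $\mfb$ is a product of curvilinear ideals. Since $c_0$ is rational, this is an analytic singularity of the stated form. By \eqref{super},
\begin{equation}\label{vmass}
\ell_n(v,0)\ge(1-\tfrac1j)\,\tau,\qquad|\ell_1(v,0)-\ell_1(D_q\vp,0)|\le\tfrac1j.
\end{equation}

Put $v'=(1-\frac1j)v-j\le-j$. On $B_{5r}\setminus B_{4r}$ we have $v'\ge(1-\frac1j)\vp-j\ge\vp$, because $\vp\le-j^2$ there. So
$$\vp_j=v'\ \text{ on }B_{5r},\qquad\vp_j=\max(\vp,v')\ \text{ on }B\setminus B_{4r}$$
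defines a psh function on $B$. It is locally bounded off $0$ and satisfies (a).

The function $\vp_j'=\max(\vp_j,\vp)$ lies between $\vp$ and $\max(\vp,-j)$. Hence $(dd^c\vp_j')^n\to(dd^c\vp)^n$ by Lemma~\ref{conv}. Also $\vp_j'=\vp_j$ outside $B_{4r}$, so by Stokes' theorem the Monge--Amp\`ere measures of $\vp_j$ and $\vp_j'$ give the same mass to $B_{5r}$. These masses are bounded, and $r\to0$ as $j\to\infty$. This proves (b).

Finally, (b) implies that $\limsup\ell_n(\vp_j,0)\le\tau$. Together with \eqref{vmass} and the convergence $\ell_1(D_q\vp,0)\to\ell_1(\vp,0)$, this proves (c). \qed

\subsection{Proof of Corollary~\ref{cor}}
(a) For $n=2$ this is Theorem~\ref{approx}(c). Suppose that $\ell_1(\vp,0)=0$. The higher Lelong numbers satisfy $\ell_k^2\le\ell_{k-1}\ell_{k+1}$ by \cite[Lemma 2.1]{DH} and \cite[Theorem 1.4]{KR}. Hence $\ell_k(\vp,0)=0$ for $1\le k<n$. For these $k$, the same inequalities give
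$$\ell_k(\vp_j,0)^{n-1}\le\ell_1(\vp_j,0)^{n-k}\,\ell_n(\vp_j,0)^{k-1}\to0.$$

(b) By Stokes' theorem, the supremum is at most the mass of $(dd^c\vp)^n$ on $\overline{B_r}$. This mass tends to $\ell_n(\vp,0)$ as $r\to0$. Conversely, for fixed $r$ and large $j$ we have $\vp>-j$ on $B\setminus B_r$. So $\vp_j=\vp$ there by Theorem~\ref{approx}(a), and Theorem~\ref{approx}(c) shows that the supremum is at least $\ell_n(\vp,0)$. \qed

\end{document}
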